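\documentclass[letterpaper,12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem*{fact}{Observation}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ex}{Example}
\newtheorem*{assS}{Assumption (S)}

\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator{\supp}{supp}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Op}{\mathscr{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GM}{\mathrm{GM}(\sigma)}
\newcommand{\ub}{\overline{u}}

\title{Robust Communication with Nearly Independent Preferences:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barton (2024) characterizes the equilibria of finite-state communication games that survive when a state-independent sender preference is slightly modified. For generic receiver utilities, an equilibrium survives an open set of modifications exactly when all of them are `graph monotone'. We give a short and elementary proof.

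The hard step is to show that an acyclic equilibrium is generically connected. We replace the original transversality induction with one weighted sum of the receiver's indifference conditions, from which the sender's strategy cancels. This also makes the generic set explicit. We spell out two conventions on which the theorem depends, show that it fails without them, and give a brief proof of its extension to idiosyncratic senders.
\end{abstract}

A sender who wants the same thing in every state can still be informative, provided the receiver's replies leave them indifferent between messages. Such indifferences are delicate. \citet{B24} asks which of them can be repaired when the sender's utility becomes
\[
u^\epsilon(a,m\mid\theta)=u^0(a,m)+\epsilon\, v(a,m\mid\theta),
\]
where $a$ is the action, $m$ the message, $\theta$ the state, and $\epsilon>0$ is small. An equilibrium of the game with $\epsilon=0$ is \emph{$\Op$-stable} if it is a limit of equilibria as $\epsilon\to0$ for each $v$ in an open set $\Op$.

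The answer is phrased in terms of the \emph{communication graph}, which joins each state to the messages sent in it. Barton's main theorem (Theorem 2 there and here) says that, for generic receiver utilities, an equilibrium is $\Op$-stable iff every $v\in\Op$ satisfies one strict inequality for each path of this graph.

Most of the original proof concerns the receiver. The path inequalities cannot compare messages in different components, so one has to show that an acyclic communication graph is generically connected. Barton does this by bounding the codimension of the receiver's indifference sets, applying the transversality theorem at each message in an induction from the leaves to the root, and then transferring the result from generic priors to generic utilities.

Our observation is that this induction can be replaced by an identity. Suppose the receiver is indifferent after every message of a tree. Each indifference is a linear equation in the sender's strategy. Because there are no cycles, the equations can be rescaled so that each state has the same coefficient in all equations in which it appears. When they are added, the sender's mixing probabilities sum to one and disappear. What remains is an equation in the primitives alone, and it is destroyed by doubling the receiver's utility in one state.

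Section \ref{sec:graphs} carries this out, and Section \ref{sec:stab} completes the proof of the main theorem. The only outside fact they use is that a nonzero polynomial vanishes on a closed null set. The appendices are not part of that proof. They treat idiosyncratic senders and the conventions of Section \ref{sec:cand}.

\subsubsection*{Related Literature}

\paragraph{Cheap Talk} The model descends from \citet{CS82}. Communication by a sender with state-independent preferences is studied by \citet{CH10} and \citet{LR20}, and \citet{DK21} show that it is fragile to private information about those preferences. For two states, \citet{SGGK23} characterize the equilibria that survive slight state-dependence, under a different notion of robustness.

The closest work is \citet{B24}, to whom the stability notions, communication graphs, graph monotonicity and the stability theorems below are due. On the sender's side we keep two ideas from that paper and only shorten their execution: incentive constraints are summed along paths, and indifferences are restored from the root outward. The path sums are relatives of the cyclic monotonicity of \citet{R87}. Our comparisons and theorem numbers refer to the arXiv text. A later version exists \citep{B25}, whose proofs we have not seen.

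\paragraph{Genericity and Purification} \citet{P97} proves that finite cheap talk games generically have finitely many equilibrium outcomes. That result does not apply here, as a state-independent sender is not generic. Rescaling equations along a tree is a standard device for network flows with gains, where the scale factors are node potentials \citep[Chapter 15]{AMO93}. Our contribution is to apply it to the receiver's indifferences. The idiosyncratic extension belongs to the purification tradition of \citet{H73}, and our proof of it borrows the fictitious auctioneer of \citet{AD54}.

\section{Model}

The state set $\Theta$ and action set $\A$ are finite, the prior $\mu$ has full support, and the message set $M$ is discrete. The receiver has utility $u_R\in\R^{\A\times\Theta}$. The sender has utility $u^\epsilon=u^0+\epsilon v$, where $v\in\R^{\A\times M\times\Theta}$ is called a \emph{modification}. If $M$ is infinite, modifications are taken to be bounded and carry the supremum norm. Utilities extend linearly to lotteries, and we identify a pure action with its point mass.

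We write a strategy profile as $\sigma=(x,p)$. Here $x(\theta,m)$ is the probability that the state is $\theta$ and the message is $m$, so that $\sum_m x(\theta,m)=\mu(\theta)$, and $p_m\in\Delta\A$ is the reply to $m$. Let $M_0$ be the set of on-path messages. The profile is a (perfect Bayesian) \emph{equilibrium} if
\begin{subequations}
\begin{align}
x(\theta,m)>0\quad&\Longrightarrow\quad m\in\argmax_{m'\in M}u^\epsilon(p_{m'},m'\mid\theta),\label{eq:sIC}\\
m\in M_0\quad&\Longrightarrow\quad \supp p_m\subseteq\argmax_{a\in\A}\sum_\theta x(\theta,m)\,u_R(a\mid\theta),\label{eq:rIC}
\end{align}
\end{subequations}
and each off-path reply is a best response to some belief. Let $\A^*$ be the set of actions that are best responses to some belief. Equilibria converge in distribution: $(x^\epsilon,p^\epsilon)\to(x,p)$ means that $x^\epsilon\to x$ and $p^\epsilon_m\to p_m$ for $m\in M_0$.

As in \citet{B24}, the following is assumed throughout.

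\begin{assS}
If $a\ne a'$, then $u^0(a,m)\ne u^0(a',m')$ for all $m,m'\in M$.
\end{assS}

\subsection{Candidate Equilibria}\label{sec:cand}

A \emph{candidate equilibrium} is an equilibrium for $\epsilon=0$. In it, all on-path messages give the sender the same utility $\ub$. Call $m\in M_0$ \emph{pure} if $p_m$ is a pure action. We use two conventions.
\begin{itemize}
\item[(D)] \emph{No duplicates.} No pure action is the reply to two on-path messages.
\item[(P)] \emph{Unused messages can be punished.} $\displaystyle\sup_{m\notin M_0}\,\min_{a\in\A^*}u^0(a,m)<\ub$, where $\sup\emptyset=-\infty$.
\end{itemize}
By (S) and (D), at most one message is pure.

Neither convention is written in Barton's statement of the theorem, but both are implicit in its proof. That paper sets duplicate messages aside and takes the pure message to be unique, and it checks deviations only to on-path messages. The conventions cannot be dropped. Appendix \ref{app:conv} shows that without (D) the theorem is false for an open set of receiver utilities, and that, given (D), it is false for \emph{every} acyclic equilibrium violating (P). Condition (P) is automatic for persuasive equilibria when $u^0$ does not depend on the message.

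\section{Communication Graphs}\label{sec:graphs}

\begin{defn}
The \emph{communication graph} $G(\sigma)$ has nodes $\Theta\sqcup M_0$, with an edge between $\theta$ and $m$ whenever $x(\theta,m)>0$.
\end{defn}

Suppose an acyclic component is rooted at a message $r$. For any other message $m$ in it, write $(m,\theta_m,m^\uparrow)$ for the first three nodes of the path from $m$ to $r$. One of the messages sent in a state $\theta$ is closest to the root. Each of the others has $\theta_m=\theta$ and has that closest message as $m^\uparrow$. This gives a fact that we use once for each player.

\begin{fact}
If a function $f$ on the edges of the component satisfies $f(\theta_m,m)=f(\theta_m,m^\uparrow)$ for all $m\ne r$, then $f(\theta,m)$ depends only on $\theta$.
\end{fact}

The smallest interesting case shows what the generic condition should be.

\begin{ex}
State $1$ sends $m$, state $3$ sends $m'$, and state $2$ sends both. Suppose the receiver is indifferent between two actions after each message, with payoff differences $d(\theta)$ and $d'(\theta)$ respectively. With $z=x(2,m)$, this says
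\[
\mu(1)d(1)+z\,d(2)=0,\qquad (\mu(2)-z)\,d'(2)+\mu(3)d'(3)=0.
\]
Multiplying the second equation by $d(2)/d'(2)$ and adding eliminates $z$:
\[
\mu(1)d(1)+\mu(2)d(2)+\mu(3)\frac{d(2)}{d'(2)}\,d'(3)=0.
\]
This is a coincidence among the primitives.
\end{ex}

A \emph{gap at $\theta$} is a difference $u_R(a\mid\theta)-u_R(b\mid\theta)$ with $a\ne b$. A \emph{ratio} is a quotient of two gaps at the same state. A \emph{weight} is a product of at most $|\Theta|$ ratios, the empty product being $1$.

\begin{defn}
The utility $u_R$ is \emph{regular} if no gap is zero and
\begin{equation}\label{eq:reg}
\sum_{\theta\in S}\mu(\theta)\,\lambda_\theta\, g_\theta\ne0
\end{equation}
for every nonempty $S\subseteq\Theta$ and every choice of weights $\lambda_\theta$ and gaps $g_\theta$ at $\theta$.
\end{defn}

\begin{lem}\label{lem:reg}
The regular utilities form an open set of full measure in $\R^{\A\times\Theta}$.
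\end{lem}

\begin{proof}
There are finitely many gaps and finitely many sums \eqref{eq:reg}, each a rational function of $u_R$. It suffices to show that no such sum is identically zero. Take $u_R$ with nonzero gaps and double $u_R(\cdot\mid\theta)$ for one $\theta\in S$. No ratio changes. So the nonzero term indexed by $\theta$ doubles, the other terms stay fixed, and the sum changes.
\end{proof}

\begin{thm}[Acyclic equilibria are generically trees]\label{thm:gen}
Let $u_R$ be regular and let $\sigma$ be a candidate equilibrium with $G(\sigma)$ acyclic. Then each component contains a message after which the receiver has a unique best response. If (D) holds, $G(\sigma)$ is a finite tree with exactly one pure message.
\end{thm}

\begin{proof}
Suppose that in some component, with state set $S$, every message $m$ has two best responses $a_m\ne b_m$. Put $d_m(\theta)=u_R(a_m\mid\theta)-u_R(b_m\mid\theta)$, so that $\sum_\theta x(\theta,m)d_m(\theta)=0$. Root the component at any message $r$, and define weights by
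\[
\lambda_r=1,\qquad \lambda_m=\lambda_{m^\uparrow}\,\frac{d_{m^\uparrow}(\theta_m)}{d_m(\theta_m)} .
\]
By the Observation, $\lambda_m d_m(\theta)$ takes a single value $w(\theta)$ across the messages sent in $\theta$. Summing over the messages of the component,
\[
0=\sum_m\lambda_m\sum_{\theta\in S}x(\theta,m)d_m(\theta)
=\sum_{\theta\in S}w(\theta)\sum_m x(\theta,m)
=\sum_{\theta\in S}\mu(\theta)w(\theta).
\]
This contradicts \eqref{eq:reg}.

So each component has a pure message, and under (D) there is only one component. Since gaps are nonzero, each non-pure message is sent in at least two states. By acyclicity no two messages share two states, so $M_0$ is finite.
\end{proof}

\section{$\Op$-Stability and Sender Incentives}\label{sec:stab}

\begin{defn}
Let $\Op$ be a nonempty open set of modifications. A candidate equilibrium $\sigma$ is \emph{$\Op$-stable} if, for each $v\in\Op$, the games with sender utility $u^0+\epsilon v$ have equilibria $\sigma^\epsilon\to\sigma$ as $\epsilon\to0$.
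\end{defn}

From now on a \emph{path} is a sequence $\gamma=(\theta_1,m_1,\dots,\theta_N,m_N)$ of distinct, consecutively adjacent nodes of $G(\sigma)$ with $N\ge2$. We set $m_0:=m_N$. For a receiver strategy $q$, let
\[
\Gamma_\gamma(v,q)=\sum_{i=1}^N\big[v(q_{m_i},m_i\mid\theta_i)-v(q_{m_{i-1}},m_{i-1}\mid\theta_i)\big].
\]
The same sum formed with $u^0$ telescopes to zero, so
\begin{equation}\label{eq:tel}
\epsilon\,\Gamma_\gamma(v,q)=\sum_{i=1}^N\big[u^\epsilon(q_{m_i},m_i\mid\theta_i)-u^\epsilon(q_{m_{i-1}},m_{i-1}\mid\theta_i)\big].
\end{equation}

\begin{defn}
A modification $v$ is \emph{graph monotone} for $\sigma=(x,p)$, written $v\in\GM$, if $\Gamma_\gamma(v,p)>0$ for every path $\gamma$.
\end{defn}

\begin{thm}[\citealp{B24}, Theorem 2]\label{thm:main}
Let $u_R$ be regular, and let $\sigma$ be a candidate equilibrium satisfying (D) and (P). Then $\sigma$ is $\Op$-stable iff $\Op\subseteq\GM$. Necessity holds without regularity, (D) or (P).
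\end{thm}

\begin{proof}
\textbf{Necessity:} Fix a path $\gamma$ and $v\in\Op$, with equilibria $(x^\epsilon,p^\epsilon)\to\sigma$. For small $\epsilon$ each $\theta_i$ still sends $m_i$, so every bracket in \eqref{eq:tel} is nonnegative at $q=p^\epsilon$. In the limit, $\Gamma_\gamma(v,p)\ge0$. The linear functional $\Gamma_\gamma(\cdot,p)$ is not zero, since it equals $1$ at the indicator of $(m_1,\theta_1)$. Being nonnegative on the open set $\Op$, it is positive there.

\medskip\noindent
\textbf{Sufficiency:} Let $v\in\GM$. If $G(\sigma)$ had a cycle $(\theta_1,m_1,\dots,\theta_N,m_N,\theta_1)$, traversing it from $\theta_1$ in the two directions would give two paths with opposite values of $\Gamma$. So $G(\sigma)$ is acyclic, and by Theorem \ref{thm:gen} it is a finite tree. Root it at its pure message $r$.

We keep $x$ and adjust the replies. Put $q_r=p_r$. For $m\ne r$, choose $a_m\ne b_m$ in $\supp p_m$ and define, moving away from the root,
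\begin{equation}\label{eq:rec}
q_m=p_m+\frac{u^\epsilon(q_{m^\uparrow},m^\uparrow\mid\theta_m)-u^\epsilon(p_m,m\mid\theta_m)}{u^\epsilon(a_m,m\mid\theta_m)-u^\epsilon(b_m,m\mid\theta_m)}\;(a_m-b_m).
\end{equation}
As $\epsilon\to0$, the denominator has a nonzero limit by (S), and inductively the numerator tends to $\ub-\ub=0$. Thus $q_m\to p_m$. For small $\epsilon$, $q_m$ is a lottery with the same support as $p_m$, so \eqref{eq:rIC} holds.

By \eqref{eq:rec}, state $\theta_m$ is indifferent between $m$ and $m^\uparrow$. By the Observation, every state is then indifferent among its neighbours. If $m_N\in M_0$ is not a neighbour of $\theta_1$, let $\gamma$ be the path joining them. The brackets in \eqref{eq:tel} with $i\ge2$ vanish, leaving
\[
u^\epsilon(q_{m_1},m_1\mid\theta_1)-u^\epsilon(q_{m_N},m_N\mid\theta_1)=\epsilon\,\Gamma_\gamma(v,q).
\]
This is positive for small $\epsilon$, because $\Gamma_\gamma(v,q)\to\Gamma_\gamma(v,p)>0$. Finally, answer each $m\notin M_0$ with a minimizer of $u^0(\cdot,m)$ over $\A^*$. On-path utilities tend to $\ub$, so by (P) no such message is tempting for small $\epsilon$. Hence \eqref{eq:sIC} holds, and $(x,q)$ is an equilibrium converging to $\sigma$.
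\end{proof}

\begin{cor}\label{cor:acyc}
Under the hypotheses of Theorem \ref{thm:main}, $\sigma$ is $\Op$-stable for some $\Op$ iff $G(\sigma)$ is acyclic.
\end{cor}

\begin{proof}
We saw that a cycle makes $\GM$ empty. If there is no cycle, there are finitely many paths, so $\GM$ is open. It contains the indicator of the edges of $G(\sigma)$, for which $\Gamma_\gamma=N-(N-1)=1$.
\end{proof}

The proof also covers pure cheap talk, where $u^0$ and $v$ are message-independent, $\Op$ is open in $\R^{\A\times\Theta}$, and messages with the same reply are merged. Then (D) is automatic, and $\Gamma_\gamma(\cdot,p)\ne0$ because $p_{m_1}\ne p_{m_N}$. Condition (P) is not needed, as unused messages can be answered in the same way as $r$.

\subsection{Idiosyncratic Senders}

Now let the sender privately observe $\omega$, drawn independently of $\theta$, and have utility $u^0+\epsilon V(\cdot\mid\theta,\omega)$. Each type $(\theta,\omega)$ must choose optimally, and $x$ is still the joint law of state and message. Let $\supp_\Theta V$ be the product over $\theta$ of the supports of $V(\cdot\mid\theta,\omega)$. Discarding a null set, we assume that $V$ takes values in this product.

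\begin{defn}
A candidate equilibrium is \emph{Harsanyi $\Op$-stable} if it is a limit of equilibria as $\epsilon\to0$ whenever $\supp_\Theta V$ is a compact subset of $\Op$.
\end{defn}

\begin{thm}[\citealp{B24}, Theorem 3]\label{thm:idio}
Let $\sigma$ be a candidate equilibrium satisfying (D) and (P) whose graph is a finite tree. Then $\sigma$ is Harsanyi $\Op$-stable iff $\Op\subseteq\GM$.

If $v\in\GM$ and $V_n\to v$ uniformly, there are $\overline n$, $\overline\epsilon>0$ and equilibria $\sigma^{\epsilon V_n},\sigma^{\epsilon v}$ of the corresponding games, for $n>\overline n$ and $\epsilon<\overline\epsilon$, such that $\sigma^{\epsilon V_n}\to\sigma^{\epsilon v}$ as $n\to\infty$ and both tend to $\sigma$ as $\epsilon\to0$.
\end{thm}

The proof is in Appendix \ref{app:proofs}. It treats the whole tree with one fixed point, where the original uses a fixed point at each state and a nested family of intervals. For regular $u_R$, Theorem \ref{thm:gen} makes the tree hypothesis unnecessary, since a nonempty $\GM$ already forces acyclicity.

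\section{Conclusion}

Both halves of the argument equalize a quantity across the messages sent in each state, which is always possible on a tree. For the sender that quantity is utility, and equalizing it produces the nearby equilibrium. For the receiver it is a rescaled payoff gap, and equalizing it shows that they cannot be indifferent after every message. The finer conclusions of Barton's Theorem 1, that mixed replies are binary and that acyclic equilibria are finite in number, turn out not to be needed for the main theorem, and we have not reproved them.

\appendix

\section{Additional Proofs}\label{app:proofs}

We use the following standard consequence of the fixed point theorem of \citet{G52}. A game with finitely many players has a Nash equilibrium if its strategy sets are nonempty compact convex subsets of Hausdorff locally convex spaces and each payoff is continuous and affine in the player's own strategy.

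\begin{proof}[Proof of Theorem \ref{thm:idio}]
Necessity follows from Theorem \ref{thm:main}, since $V$ may be constant in $\omega$.

For the rest, let $V$ take values in a set $K=\prod_\theta K_\theta$ of modifications on which $\|\cdot\|_\infty\le C$ and $\Gamma_\gamma(\cdot,p)\ge c$ for all paths, where $C,c>0$. For the first claim take $K=\supp_\Theta V$. For the second take a small ball around $v$. Below, `small $\epsilon$' depends on $V$ only through $C$ and $c$.

Root the tree at its pure message $r$, or at any message $r$ if none is pure. Let $h=2C\epsilon|M_0|$ and $T=\{t\in[-h,h]^{M_0}:t_r=0\}$. Put $q^t_r=p_r$ and, with $a_m\ne b_m$ in $\supp p_m$,
\[
q^t_m=p_m+t_m\,\frac{a_m-b_m}{u^0(a_m,m)-u^0(b_m,m)}\qquad(m\ne r).
\]
Then $u^0(q^t_m,m)=\ub+t_m$. For small $\epsilon$, $q^t_m$ is a lottery with the same support as $p_m$.

\medskip\noindent
\textbf{1. An auxiliary game.} The sender picks a strategy that uses only edges of $G(\sigma)$, to maximize ex ante utility against $q^t$. Let $y$ be the resulting law of state and message. An auctioneer picks $t\in T$ to maximize $\sum_m t_m[x(m)-y(m)]$, where $x(m)$ and $y(m)$ are marginals. The sender's strategies form a weakly compact convex subset of $L^2$. Both payoffs are affine in each player's strategy, and they are jointly continuous because $T$ is finite-dimensional. So an equilibrium exists. After a change on a null set, every type chooses optimally among its neighbours.

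\medskip\noindent
\textbf{2. In that equilibrium, $y=x$.} The auctioneer's optimality gives $t_m\le0$ if $y(m)>x(m)$, and $t_m\ge0$ if $y(m)<x(m)$. Suppose $M_0$ splits into nonempty sets $H$ and $L$ with $t_m-t_{m'}>2C\epsilon$ for all $m\in H$, $m'\in L$. Under $y$, every state adjacent to $H$ sends only messages in $H$. Under $x$, only those states send messages in $H$, and by connectedness one of them also sends a message in $L$. Hence $y(H)>x(H)$ and $y(L)<x(L)$. So $t_m\le0\le t_{m'}$ for some $m\in H$ and $m'\in L$, a contradiction.

Consecutive values of $t$ therefore differ by at most $2C\epsilon$, and $t_r=0$ gives $|t_m|<h$ for all $m$. At this interior optimum $y(m)=x(m)$ for all $m\ne r$, and hence also for $r$. Now $y-x$ sums to zero at every node. The edges on which it is nonzero form a finite forest without leaves, so there are none.

\medskip\noindent
\textbf{3. No type deviates.} Fix a type $(\theta_1,\omega_1)$ and a path $\gamma$ from $\theta_1$ to a non-neighbour $m_N$. Since $y=x$, for each $i\ge2$ some type $(\theta_i,\omega_i)$ sends $m_{i-1}$, and so weakly prefers it to $m_i$. Choose $\tilde v\in K$ with $\tilde v(\cdot\mid\theta_i)=V(\cdot\mid\theta_i,\omega_i)$ for all $i$, and apply \eqref{eq:tel} to $\tilde v$ and $q^t$. The left side is positive for small $\epsilon$, and the brackets with $i\ge2$ are nonpositive. So $(\theta_1,\omega_1)$ strictly prefers $m_1$ to $m_N$. Unused messages and the receiver's incentives are handled as in Theorem \ref{thm:main}. We have an equilibrium, and it tends to $\sigma$ because $y=x$ and $h\to0$.

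\medskip\noindent
\textbf{4. Vanishing idiosyncrasy.} Fix a small $\epsilon$. Apply the construction to $V_n$ for large $n$, obtaining $t^n$, and to the constant perturbation $v$, obtaining $t^*$. Every edge is used by some type, and $V_n\to v$ uniformly. So at any limit point $t$ of $(t^n)$, each state is indifferent among its neighbours under $u^0+\epsilon v$. The same is true at $t^*$. These indifferences force the recursion \eqref{eq:rec}, which determines $t$. Hence $t^n\to t^*$.
\end{proof}

\section{Supplemental Material}\label{app:conv}

\subsection{Duplicate Messages}

Suppose the receiver has a strictly dominant action $a$, which is an open condition on $u_R$. Let $\Theta=\{1,2\}$ and $M=\{m_1,m_2\}$, let $u^0$ be message-independent, and let state $i$ send $m_i$. This candidate equilibrium satisfies (P) but not (D). Its graph has no paths, so every modification is graph monotone. Yet if $v(a,m_2\mid1)>v(a,m_1\mid1)$, state $1$ never sends $m_1$ for any $\epsilon>0$. So Theorem \ref{thm:main} fails without (D).

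\subsection{Unused Messages}

In the same game, pooling on $m_1$ satisfies (D) but not (P). The theorem fails in every such case.

\begin{prop}
Let $u_R$ be regular, and let $\sigma$ be an acyclic candidate equilibrium satisfying (D) but not (P). Then $\GM$ is nonempty and open, but $\sigma$ is not $\GM$-stable.
\end{prop}

\begin{proof}
Let $v(a,m\mid\theta)$ be $1$ on edges of $G(\sigma)$, $2$ if $m\notin M_0$, and $0$ otherwise. As in Corollary \ref{cor:acyc}, $\GM$ is open and contains $v$. By Theorem \ref{thm:gen}, the receiver has a unique best response after some message $r$. Let $\theta$ be a state that sends $r$. In any equilibrium close to $\sigma$, the reply to $r$ is unchanged and $\theta$ still sends $r$, obtaining $\ub+\epsilon$. Since (P) fails, some $m\notin M_0$ has $\min_{a\in\A^*}u^0(a,m)>\ub-\epsilon$. Sending $m$ yields more than $\ub+\epsilon$, a contradiction.
\end{proof}

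Finally, suppose that $u^0$ is message-independent and (P) fails. Then $\ub=\min_{a\in\A^*}u^0(a)$, so by (S) every on-path reply is the unique minimizer. That action is optimal at every posterior, and hence at the prior. So (P) holds whenever such an equilibrium is \emph{persuasive}, meaning that the receiver sometimes takes an action that is not optimal at the prior.

\end{document}
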